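\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,tabularx}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\din}{\delta^{in}}
\newcommand{\dout}{\delta^{out}}

\title{A 2-Approximation for Minimum Cost Connectivity\\ Orientation and Augmentation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the problem of adding a cheapest set of edges to an undirected graph $G$ so that the result can be oriented to cover a given nonnegative crossing $G$-supermodular function. Such functions express, among other requirements, $(k,\ell)$-edge-connectivity. We give a polynomial-time 2-approximation algorithm, improving the factor 6 of Singh and V\'egh. The guarantee holds relative to the natural linear program. No smaller constant is known even for the minimum cost 2-edge-connected spanning subgraph problem, which is a special case.

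The algorithm does not use iterative rounding. It fixes a reference orientation and offers each new edge in two copies, one for the sets that avoid a root node and one for the sets that contain it. The two systems share only a vector of in-degree corrections, and together they define an integral polytope.

We also show that nonnegativity cannot be dropped. When $k$ is part of the input, augmenting a mixed graph so that it has a $k$-edge-connected orientation is NP-hard to approximate within $2^{\log^{1-\varepsilon}|V|}$ for every fixed $\varepsilon>0$.
\end{abstract}

\section{Introduction}

In a connectivity augmentation problem we pay for new edges until a graph is sufficiently connected. In an orientation problem the edges are given, and we must direct them so that the resulting digraph is sufficiently connected. Both kinds of problem are well understood for edge-connectivity. On the augmentation side, Khuller and Vishkin \cite{KV} gave a 2-approximation for the minimum cost $k$-edge-connected spanning subgraph, and Jain \cite{Jain} reached the same factor for survivable network design by iterative rounding. On the orientation side, Nash-Williams \cite{NW} proved that the graphs with a $k$-edge-connected orientation are exactly the $2k$-edge-connected ones. Frank \cite{Frank80} characterized orientability for every nonnegative crossing $G$-supermodular demand function, by inequalities on partitions and co-partitions of the node set.

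This paper concerns the combination of the two: we buy undirected edges, and the requirement is imposed on an orientation of our choice. The main example is the following. Let $k\ge \ell\ge 0$. A digraph is \emph{$(k,\ell)$-edge-connected} with root $r_0$ if every other node can be reached from $r_0$ along $k$ edge-disjoint paths and can reach $r_0$ along $\ell$ edge-disjoint paths.

\begin{center}
\fbox{\parbox{0.88\linewidth}{
Minimum Cost $(k,\ell)$-Edge-Connectivity Orientation Problem\\[1mm]
\begin{tabularx}{\linewidth}{lX}
\textit{Input:}& A graph $G=(V,E)$, candidate edges $E^*$ with costs $c\in\QQ_+^{E^*}$, integers $k\ge\ell\ge0$, and a node $r_0$.\\
\textit{Find:}& A cheapest $F\subseteq E^*$ for which some orientation of $E\cup F$ is $(k,\ell)$-edge-connected with root $r_0$.
\end{tabularx}}}
\end{center}

For $\ell=0$ the problem is solvable in polynomial time, as shown by Khanna, Naor, and Shepherd \cite{KNS}. For $\ell=k$ it is NP-hard, and \cite{NW,KV} together give a 2-approximation. Frank and Kir\'aly \cite{FK} solved the version in which arbitrary edges may be added at unit cost. For general $k$, $\ell$ and costs, Singh and V\'egh \cite{SV} gave a 6-approximation, valid for all of Frank's demand functions. They uncross partitions and co-partitions, prove that an extreme point of the resulting linear program has a coordinate of value at least $1/6$, and round iteratively. To our knowledge this factor has not been improved, either in general or for $(k,\ell)$-edge-connectivity.

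We reduce the factor to 2 for the whole class. Any smaller constant would carry over to the minimum cost 2-edge-connected spanning subgraph problem, which is the case $k=\ell=1$, $E=\emptyset$. For that problem the factor 2 of \cite{KV} is still the best known for general costs. See Hommelsheim and Kollenberg \cite{HK}, who recently improved it for costs of bounded aspect ratio.

Our starting point is a classical idea for directed network design. One covers the sets avoiding a root and the sets containing it separately, and returns the union of the two solutions. Frederickson and J\'aJ\'a \cite{FJ} used this for strong connectivity, and it extends to crossing supermodular demands (see Melkonian and Tardos \cite{MT}), since each half is integral by a theorem of Frank \cite{Frank79}. It does not apply directly here, because the two halves may want to use one edge in opposite directions.

We get around this conflict by postponing the choice of directions. As in the submodular flow approach to orientations \cite{Frank96}, we start from a reference orientation. The effect of reversing arcs on all cuts is described by a single vector $b$, the change in the in-degrees of the nodes. We let the two halves buy their edges independently, and require only that they use the same $b$. The proof rests on two facts. First, this coupling preserves integrality. Second, we need not require that $b$ come from an actual reorientation: for nonnegative demands, this follows once the two edge sets are united.

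Singh and V\'egh also considered the variant in which the given graph is mixed, so that the demand function can be negative. They proved an $\Omega(|V|)$ integrality gap and asked for a matching hardness result. We give a partial answer, which shows that our main theorem has no analogue in that setting unless $\mathrm{P}=\mathrm{NP}$.

\subsection{Formal Statement of Results}

\begin{theorem}\label{thm:kl}
The Minimum Cost $(k,\ell)$-Edge-Connectivity Orientation Problem can be approximated within a factor of $2$ in polynomial time.
\end{theorem}

To state the general result we need some notation. Graphs have no loops, and may have parallel edges, which are listed individually. Let $n=|V|\ge2$ and $\bar S=V\setminus S$. For a vector $x$ and a set $J$ of its indices, $x(J)=\sum_{j\in J}x_j$. For an arc set $H$, let $\din_H(S)$ and $\dout_H(S)$ be the arcs entering and leaving $S$, and let $d^{in}_H(S)$ and $d^{out}_H(S)$ be their numbers. For an edge set $J$, let $\delta_J(S)$ be the edges with exactly one end in $S$, and let $\delta_J(S,T)$ be the edges joining $S\setminus T$ to $T\setminus S$. We write $d_J(S)=|\delta_J(S)|$ and $d_G(S,T)=|\delta_E(S,T)|$.

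Two sets $S,T\subseteq V$ \emph{overlap} if $S\cap T$, $S\setminus T$ and $T\setminus S$ are nonempty. They \emph{cross} if, in addition, $S\cup T\ne V$. Following Frank \cite{Frank80}, we call $f:2^V\to\ZZ$ \emph{crossing $G$-supermodular} if
\begin{equation}\label{eq:Gsup}
f(S)+f(T)\le f(S\cap T)+f(S\cup T)+d_G(S,T)
\end{equation}
whenever $S$ and $T$ cross. A graph on $V$ is \emph{$f$-orientable} if it has an orientation $H$ with $d^{in}_H(S)\ge f(S)$ for every $S\subseteq V$. We assume throughout that $f(\emptyset)=f(V)=0$ and that $f$ is given by a polynomial-time value oracle.

\begin{center}
\fbox{\parbox{0.88\linewidth}{
Minimum Cost $f$-Orientable Subgraph Problem\\[1mm]
\begin{tabularx}{\linewidth}{lX}
\textit{Input:}& A graph $G=(V,E)$, candidate edges $E^*$ with costs $c\in\QQ_+^{E^*}$, and a crossing $G$-supermodular function $f:2^V\to\ZZ_+$.\\
\textit{Find:}& A cheapest $F\subseteq E^*$ for which $(V,E\cup F)$ is $f$-orientable.
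\end{tabularx}}}
\end{center}

Let $\tau$ be the optimum of the natural relaxation \eqref{lp1}, given in Section~\ref{sec:lp}. This is the lower bound used in \cite{SV}.

\begin{theorem}\label{thm:main}
There is a polynomial-time algorithm for the Minimum Cost $f$-Orientable Subgraph Problem that either finds a solution of cost at most $(2-\frac2n)\tau$ or correctly reports that no solution exists.
\end{theorem}

For Theorem~\ref{thm:kl}, give a nonempty proper subset of $V$ demand $k$ if it avoids $r_0$ and demand $\ell$ otherwise. This function satisfies $f(S)+f(T)=f(S\cap T)+f(S\cup T)$ on crossing pairs, and it expresses $(k,\ell)$-edge-connectivity by Menger's theorem.

The factor 2 needs less than crossing $G$-supermodularity. For a node $r$, call $f$ \emph{$r$-crossing $G$-supermodular} if \eqref{eq:Gsup} holds for the crossing pairs in which both sets contain $r$ or neither does. The demands on the two sides of $r$ may then be unrelated. For this larger class we determine the integrality gap.

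\begin{theorem}\label{thm:rcross}
If $f:2^V\to\ZZ_+$ is only assumed to be $r$-crossing $G$-supermodular for a given node $r$, then a solution of cost at most $2\tau$ can be found in polynomial time whenever \eqref{lp1} is feasible. On this class of instances the integrality gap of \eqref{lp1} is exactly $2$.
\end{theorem}

Theorems~\ref{thm:main} and~\ref{thm:rcross} are proved in Section~\ref{sec:approx}. Our last result concerns the following problem from \cite{SV}.

\begin{center}
\fbox{\parbox{0.88\linewidth}{
Augmenting a Mixed Graph with Orientation Constraints\\[1mm]
\begin{tabularx}{\linewidth}{lX}
\textit{Input:}& Arcs $A$ and undirected edges $E$ on a node set $V$, undirected candidate edges $E^*$ with costs $c\in\QQ_+^{E^*}$, and an integer $k$.\\
\textit{Find:}& A cheapest $F\subseteq E^*$ for which some orientation $H$ of $E\cup F$ makes $(V,A\cup H)$ $k$-edge-connected.
\end{tabularx}}}
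\end{center}

Here the demand of a nonempty proper subset $S$ is $k-d^{in}_A(S)$. This function meets every hypothesis of Theorem~\ref{thm:main} except nonnegativity.

\begin{theorem}\label{thm:hard}
For every fixed $\varepsilon\in(0,1)$, it is NP-hard to approximate Augmenting a Mixed Graph with Orientation Constraints within a factor of $2^{\log^{1-\varepsilon}n}$. This holds even for unit costs and with $k$ polynomially bounded in $n$.
\end{theorem}

The proof is in Section~\ref{sec:hard}.

\section{A 2-Approximation Algorithm for $f$-Orientable Subgraph}\label{sec:approx}

Section~\ref{sec:lp} introduces the new linear program and relates it to the original problem. Section~\ref{sec:alg} states that this program is integral (Theorem~\ref{thm:integral}) and derives the approximation guarantees. To prove integrality, we describe an extreme point by two laminar families in Section~\ref{sec:extreme}, supply the uncrossing step in Section~\ref{sec:uncross}, and reduce the resulting matrix to a totally unimodular one in Section~\ref{sec:tu}. Section~\ref{sec:tight} gives the lower bound in Theorem~\ref{thm:rcross}.

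Throughout, $r$ is a fixed node and $f:2^V\to\ZZ_+$ is $r$-crossing $G$-supermodular.

\subsection{Linear Programming Formulations}\label{sec:lp}

Each edge $e\in E\cup E^*$ can become one of two opposite arcs, $e^+$ and $e^-$. The natural relaxation divides the purchased amount of $e$ between them.
\begin{equation}\tag{LP1}\label{lp1}
\begin{aligned}
\text{minimize}\quad \sum_{e\in E^*}c_ex_e&\\
\text{s.t.}\quad \sum_{a\text{ enters }S}y_a&\ge f(S) &&\forall\, S\subseteq V,\\
y_{e^+}+y_{e^-}&=x_e &&\forall\, e\in E^*,\\
y_{e^+}+y_{e^-}&=1 &&\forall\, e\in E,\\
\mathbf 0\le x\le \mathbf 1,\quad y&\ge\mathbf 0.
\end{aligned}
\end{equation}
Singh and V\'egh round the projection of \eqref{lp1} onto the $x$ variables, which has the same optimum $\tau$. We eliminate $y$ in a different way.

Call the arcs $e^+$ the \emph{reference orientation}. We choose it so that every edge incident to $r$ points away from $r$. Otherwise it is arbitrary. For an edge set $J\subseteq E\cup E^*$, the symbols $\din_J$, $\dout_J$ and $d^{in}_J$ refer to this orientation. Define
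\[
p(S)=f(S)-d^{in}_E(S).
\]
Our linear program has two vectors $x^1,x^2\in\RR^{E^*}$ and a vector $b\in\RR^V$ of unrestricted sign.
\begin{equation}\tag{LP$_r$}\label{lpr}
\begin{aligned}
\text{minimize}\quad \sum_{e\in E^*}c_e(x^1_e+x^2_e)&\\
\text{s.t.}\quad x^1(\din_{E^*}(S))+b(S)&\ge p(S) &&\forall\, S\ne\emptyset \text{ with } r\notin S,\\
x^2(\din_{E^*}(S))+b(S)&\ge p(S) &&\forall\, S\ne V\text{ with } r\in S,\\
b(V)&=0,\\
\mathbf 0\le x^1,x^2&\le\mathbf 1.
\end{aligned}
\end{equation}
Note that the two copies of an edge have the \emph{same} direction. The first lemma shows that \eqref{lpr} costs at most twice as much as \eqref{lp1}.

\begin{lemma}\label{lem:relax}
If $(x,y)$ is feasible for \eqref{lp1}, then \eqref{lpr} has a feasible solution of cost
\[
2\sum_{e\in E^*}c_ex_e-\sum_{e\in\delta_{E^*}(r)}c_ex_e .
\]
\end{lemma}

\begin{proof}
Let $J=E\cup E^*$, and let $w_e=y_{e^-}$ for $e\in J$. Put $b_v=w(\dout_J(v))-w(\din_J(v))$. Then $b(S)=w(\dout_J(S))-w(\din_J(S))$ for every $S$, and in particular $b(V)=0$. Since $y_{e^+}$ equals $1-w_e$ on $E$ and $x_e-w_e$ on $E^*$,
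\[
f(S)\le\sum_{e\in\din_J(S)}y_{e^+}+\sum_{e\in\dout_J(S)}y_{e^-}
= d^{in}_E(S)+x(\din_{E^*}(S))+b(S).
\]
Hence $x^1=x^2=x$ and $b$ form a feasible solution. An arc with tail $r$ enters no set containing $r$. We may therefore lower $x^2_e$ to zero for all $e\in\delta_{E^*}(r)$, which gives the stated cost.
\end{proof}

The second lemma turns an integral solution into an orientation. It is the only place where we use $f\ge0$. The flow argument in its proof is that of Gale's feasibility theorem \cite{Gale}.

\begin{lemma}\label{lem:orient}
Let $(x^1,x^2,b)$ be an integral feasible solution to \eqref{lpr}, and let $F=\{e\in E^*:x^1_e+x^2_e\ge1\}$. Then $(V,E\cup F)$ is $f$-orientable, and a suitable orientation can be found by one maximum flow computation.
\end{lemma}

\begin{proof}
Let $H$ be the reference orientation of $E\cup F$. The indicator vector of $F$ dominates both $x^1$ and $x^2$, so
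\begin{equation}\label{eq:union}
d^{in}_H(S)+b(S)\ge f(S)\ge0\qquad\text{for all }S\subseteq V.
\end{equation}
(For $S=\emptyset$ and $S=V$ all terms are zero.)

Write $b^+_v=\max\{b_v,0\}$ and $b^-_v=\max\{-b_v,0\}$, so that $b^+(V)=b^-(V)$. Give the arcs of $H$ capacity 1. Add a source $s$ and a sink $t$, with arcs $(s,v)$ of capacity $b^+_v$ and arcs $(v,t)$ of capacity $b^-_v$. By \eqref{eq:union}, the cut with sink side $S\cup\{t\}$ has capacity
\[
b^+(S)+d^{in}_H(S)+b^-(\bar S)=b^-(V)+b(S)+d^{in}_H(S)\ge b^-(V).
\]
An integral maximum flow therefore saturates all the added arcs. The set $R\subseteq H$ of arcs carrying flow satisfies $d^{out}_R(S)-d^{in}_R(S)=b(S)$ for every $S\subseteq V$. After reversing $R$, the in-degree of $S$ is $d^{in}_H(S)+b(S)$, which is at least $f(S)$ by \eqref{eq:union}.
\end{proof}

\subsubsection{The Algorithm}\label{sec:alg}

The algorithm for the root $r$ is shown in Figure~\ref{fig:alg}. Its correctness depends on the next theorem.

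\begin{figure}[ht]
\centering
\fbox{\parbox{0.9\linewidth}{
\textsl{Input:} $G=(V,E)$, $E^*$, $c$, $f$, and a node $r$.\\
\textsl{Output:} A set $F_r\subseteq E^*$ such that $(V,E\cup F_r)$ is $f$-orientable.
\begin{enumerate}
\item Direct the edges at $r$ away from $r$, and all other edges arbitrarily.
\item Find an optimal extreme point $(x^1,x^2,b)$ of \eqref{lpr}. If the program is infeasible, report that no solution exists.
\item Return $F_r=\{e\in E^*:x^1_e+x^2_e\ge1\}$.
\end{enumerate}}}
\caption{The algorithm for a fixed root.}\label{fig:alg}
\end{figure}

\begin{theorem}\label{thm:integral}
The feasible region of \eqref{lpr} is a polytope, and all its extreme points are integral. In polynomial time one can find an optimal extreme point or decide that the polytope is empty.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main} and of the upper bound in Theorem~\ref{thm:rcross}]
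If \eqref{lpr} is infeasible, then so is \eqref{lp1} by Lemma~\ref{lem:relax}, and the instance has no solution. Otherwise $F_r$ is a solution by Theorem~\ref{thm:integral} and Lemma~\ref{lem:orient}. In that case let $(x,y)$ be optimal for \eqref{lp1}. Costs are nonnegative, so Lemma~\ref{lem:relax} gives
\begin{equation}\label{eq:cost}
c(F_r)\le\sum_{e\in E^*}c_e(x^1_e+x^2_e)\le 2\tau-\sum_{e\in\delta_{E^*}(r)}c_ex_e\le2\tau .
\end{equation}
If $f$ is crossing $G$-supermodular, then every node can serve as the root. We run the algorithm for all $n$ roots and keep the cheapest output. Each edge has two ends, so summing \eqref{eq:cost} gives $\sum_{r\in V}c(F_r)\le(2n-2)\tau$. The cheapest output thus costs at most $(2-\frac2n)\tau$.
\end{proof}

\subsection{Structure of Extreme Points}\label{sec:extreme}

We first put the two halves of \eqref{lpr} in the same form. Let $U=V\setminus\{r\}$. For $\emptyset\ne S\subseteq U$ define
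\[
\begin{aligned}
\delta_1(S)&=\din_{E^*}(S), &\quad p_1(S)&=p(S), &\quad \eta_1&=1,\\
\delta_2(S)&=\dout_{E^*}(S), & p_2(S)&=p(\bar S), & \eta_2&=-1.
\end{aligned}
\]
Eliminate $b_r=-b(U)$, which does not affect integrality. Since $b(\bar S)=-b(S)$, the feasible region becomes the set $P$ of all $(x^1,x^2,b)\in[0,1]^{E^*}\times[0,1]^{E^*}\times\RR^U$ with
\begin{equation}\label{eq:slack}
\sigma_i(S):=x^i(\delta_i(S))+\eta_i\,b(S)-p_i(S)\ge0
\qquad (i=1,2,\ \ \emptyset\ne S\subseteq U).
\end{equation}
The two constraints for $S=\{v\}$ bound $b_v$ from below and from above. Hence $P$ is a polytope.

Fix an extreme point $(x^1,x^2,b)$ of $P$. Its \emph{free coordinates} are all the $b_v$ with $v\in U$, and those $x^i_e$ with $0<x^i_e<1$. Let $\Gamma$ index the free coordinates. Let $a_i(S)\in\RR^\Gamma$ be the coefficient vector of the constraint $\sigma_i(S)\ge0$, restricted to $\Gamma$. Call $S$ \emph{$i$-tight} if $\sigma_i(S)=0$. A family of sets is \emph{laminar} if no two of its members overlap.

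\begin{theorem}\label{thm:laminar}
There are a laminar family $\LL_1$ of $1$-tight sets and a laminar family $\LL_2$ of $2$-tight sets such that the vectors $a_i(S)$, for $i\in\{1,2\}$ and $S\in\LL_i$, span $\RR^\Gamma$.
\end{theorem}

Members of $\LL_1$ may overlap members of $\LL_2$, as we never uncross one family against the other. Within each family we use the following lemma, proved in Section~\ref{sec:uncross}.

\begin{lemma}\label{lem:uncross}
If $S$ and $T$ are overlapping $i$-tight sets, then $S\cap T$ and $S\cup T$ are $i$-tight, and
\[
a_i(S)+a_i(T)=a_i(S\cap T)+a_i(S\cup T).
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:laminar}]
We follow the standard argument, as in \cite{Jain}. At an extreme point, the vectors $a_i(S)$ of all tight constraints span $\RR^\Gamma$. Let $\LL_i$ be an inclusionwise maximal laminar family of $i$-tight sets, and let $\Lambda_i$ be the span of $\{a_i(T):T\in\LL_i\}$. It suffices to show that $a_i(S)\in\Lambda_i$ for every $i$-tight $S$.

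Suppose not, and choose a counterexample $S$ that overlaps as few members of $\LL_i$ as possible. Then $S\notin\LL_i$, so by maximality $S$ overlaps some $T\in\LL_i$. We check that any $R\in\LL_i$ that overlaps $S\cap T$ or $S\cup T$ also overlaps $S$.
\begin{itemize}
\item If $R\subseteq T$, the set it overlaps is $S\cap T$. So $R$ meets $S$ and $R\not\subseteq S$. Also $S\not\subseteq R$, because $S\not\subseteq T$.
\item If $R\supseteq T$, the set it overlaps is $S\cup T$. So $S\not\subseteq R$. Also $R$ meets $S$ and $R\not\subseteq S$, because the same is true of $T$.
\item If $R\cap T=\emptyset$, the set it overlaps is $S\cup T$. So $R$ meets $S$ and $R\not\subseteq S$. Also $S\not\subseteq R$, because $S$ meets $T$.
\end{itemize}
The set $T$ itself overlaps $S$, but neither $S\cap T$ nor $S\cup T$. Thus each of these two sets overlaps fewer members of $\LL_i$ than $S$ does. Both are $i$-tight by Lemma~\ref{lem:uncross}, so their vectors lie in $\Lambda_i$. The identity in that lemma now gives $a_i(S)\in\Lambda_i$, a contradiction.
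\end{proof}

\subsection{Uncrossing}\label{sec:uncross}

Let $\chi(\cdot)$ denote the indicator vector of a set of arcs. For any arc set $H$ and any $S,T\subseteq V$, a check of one arc at a time shows that
\begin{equation}\label{eq:cut}
\chi(\din_H(S))+\chi(\din_H(T))=\chi(\din_H(S\cap T))+\chi(\din_H(S\cup T))+\chi(\delta_H(S,T)).
\end{equation}
Here $\delta_H(S,T)$ consists of the arcs between $S\setminus T$ and $T\setminus S$ in either direction. The same identity holds with $\dout_H$ in place of $\din_H$.

\begin{claim}\label{cl:submod}
Let $x^1,x^2\ge\mathbf 0$ and $b$ be arbitrary, not necessarily feasible. If $S,T\subseteq U$ overlap, then for $i=1,2$,
\[
\sigma_i(S)+\sigma_i(T)\ge\sigma_i(S\cap T)+\sigma_i(S\cup T)+x^i(\delta_{E^*}(S,T)).
\]
\end{claim}

\begin{proof}
Sum the coordinates of \eqref{eq:cut} for the reference orientation of $E$, and subtract the result from \eqref{eq:Gsup}. This shows that $p(X)+p(Y)\le p(X\cap Y)+p(X\cup Y)$ for every pair $X,Y$ that satisfies \eqref{eq:Gsup}. The sets $S,T$ cross and both avoid $r$, while $\bar S,\bar T$ cross and both contain $r$. So both pairs satisfy \eqref{eq:Gsup}, and
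\[
p_i(S)+p_i(T)\le p_i(S\cap T)+p_i(S\cup T)\qquad(i=1,2).
\]
The claim follows by combining this with $b(S)+b(T)=b(S\cap T)+b(S\cup T)$ and with \eqref{eq:cut} for $E^*$, weighted by $x^i$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:uncross}]
The left side in Claim~\ref{cl:submod} is zero, and the three terms on the right are nonnegative. So all three vanish. Thus $S\cap T$ and $S\cup T$ are $i$-tight, and no coordinate $x^i_e$ with $e\in\delta_{E^*}(S,T)$ is free. By \eqref{eq:cut}, the required identity holds on the free coordinates of $x^i$. It also holds on the coordinates of $b$, and both sides are zero on those of $x^{3-i}$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:integral}}\label{sec:tu}

The integrality argument is modeled on Edmonds' proof of the polymatroid intersection theorem \cite{Edmonds}, where two laminar families also share one set of variables. Here each family has edge variables of its own as well.

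Take an extreme point and the families of Theorem~\ref{thm:laminar}, and let $z\in\RR^\Gamma$ be the vector of free coordinates. All other coordinates are 0 or 1. The equations $\sigma_i(S)=0$ for $S\in\LL_i$ therefore form a system $Qz=h$, where $h$ is integral and $Q$ has full column rank. We index the rows by the pairs $(i,S)$.

The \emph{children} of $S\in\LL_i$ are the maximal members of $\LL_i$ properly contained in $S$. Replace each equation $(i,S)$ by its difference with the sum of the original equations of its children. This operation is invertible and has integer coefficients. It yields a system $Q'z=h'$ in which $h'$ is integral and $Q'$ has full column rank.

\begin{claim}\label{cl:columns}
Each column of $Q'$ has at most one entry $+1$, at most one entry $-1$, and no other nonzero entry.
\end{claim}

\begin{proof}
For a node $v$, the members of $\LL_i$ containing $v$ form a possibly empty chain $C_1\subset\dots\subset C_m$. Each $C_j$ with $j<m$ is a child of $C_{j+1}$, and $C_m$ is a maximal member of $\LL_i$.

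Among the rows of $\LL_i$, the column of $b_v$ in $Q$ has the value $\eta_i$ on this chain and zero elsewhere. After the subtraction only the entry at $C_1$ remains. So this column has at most one $+1$, coming from $\LL_1$, and at most one $-1$, coming from $\LL_2$.

The column of $x^i_e$ is zero outside the rows of $\LL_i$. Let $v$ be the head of $e^+$ if $i=1$ and its tail if $i=2$, and let $u$ be the other end. Then $e\in\delta_i(S)$ exactly when $v\in S$ and $u\notin S$. Such members of $\LL_i$ form an initial segment $C_1,\dots,C_j$ of the chain of $v$. If the segment is empty, the column is zero. Otherwise the subtraction leaves $+1$ at $C_1$, leaves $-1$ at $C_{j+1}$ if $j<m$, and leaves zero elsewhere.
\end{proof}

By the claim, $Q'$ is a submatrix of the node--arc incidence matrix of a digraph, so it is totally unimodular. Choose $|\Gamma|$ linearly independent rows. They form a matrix of determinant $\pm1$, and hence $z$ is integral.

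It remains to optimize over $P$. We use two results of Gr\"otschel, Lov\'asz, and Schrijver \cite{GLS}. A submodular function given by a value oracle can be minimized in polynomial time. Also, for a polytope defined by inequalities of polynomial encoding length, a polynomial-time separation algorithm suffices to find an optimal extreme point, or to detect emptiness, in polynomial time.

To separate a point from $P$, first check the bounds on $x^1$ and $x^2$. If they hold, fix $i\in\{1,2\}$ and $v\in U$. Two subsets of $U$ containing $v$ are nested or overlap. By Claim~\ref{cl:submod}, the function $X\mapsto\sigma_i(X\cup\{v\})$ is therefore submodular on the subsets of $U\setminus\{v\}$. Minimizing these $2(n-1)$ functions finds a violated constraint \eqref{eq:slack} if there is one. \qed

\subsection{A Tight Example}\label{sec:tight}

We finish the proof of Theorem~\ref{thm:rcross}. Let $V=\{r,u,v,w\}$. The set $E$ consists of two edges $ru$, two edges $rv$ and three edges $rw$. The only candidate edge is $uv$, of cost 1. For $\emptyset\ne S\subseteq\{u,v,w\}$ let
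\[
f(S)=\begin{cases}3&\text{if }\{u,w\}\subseteq S,\\1&\text{otherwise,}\end{cases}
\qquad
f(\bar S)=\begin{cases}3&\text{if }\{v,w\}\subseteq S,\\1&\text{otherwise.}\end{cases}
\]
The indicator function of the supersets of a fixed set is supermodular. Hence $f$ is $r$-crossing $G$-supermodular.

Give the value $1/2$ to both directions of every edge of $E$ and to the arc $(v,u)$, and the value 0 to $(u,v)$. Every nonempty $S\subseteq\{u,v,w\}$ is then entered and left by at least 1. The set $\{u,w\}$ is entered by 3, the set $\{v,w\}$ is left by 3, and $\{u,v,w\}$ is entered and left by $7/2$. So $\tau\le1/2$, and the instance has a solution by the first part of Theorem~\ref{thm:rcross}.

Suppose that $G$ itself had a suitable orientation. The singleton demands force in-degree and out-degree 1 at both $u$ and $v$. Then at least two of the three edges $rw$ must enter $w$, and at least two must leave it, which is impossible. So the optimum is 1, and the gap is 2. \qed

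\section{Hardness of Approximation}\label{sec:hard}

We now prove Theorem~\ref{thm:hard}. The reduction is from Minimum Monotone Satisfying Assignment \cite{ABMP}. An instance is a formula $\Phi$ built with binary AND and OR gates from variables indexed by $1,\dots,q$, each of which occurs in $\Phi$. Let $L$ be the total number of occurrences. A set $I\subseteq\{1,\dots,q\}$ \emph{satisfies} $\Phi$ if $\Phi$ is true when exactly the variables in $I$ are true.

\begin{theorem}[Dinur and Safra \cite{DS}]\label{thm:DS}
For every fixed $\varepsilon\in(0,1)$, it is NP-hard to approximate the minimum size of a satisfying set within a factor of $2^{\log^{1-\varepsilon}L}$.
\end{theorem}

We represent $\Phi$ in the classical way by a series-parallel digraph $(W,B)$ with source $s$ and sink $t$. An occurrence of variable $i$ is a single arc with label $i$, an AND gate is a series composition, and an OR gate is a parallel composition. Thus $|B|=L$.

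\begin{claim}\label{cl:sp}
If $I$ satisfies $\Phi$, there is a directed $s$--$t$ path with all labels in $I$. Otherwise there is a set $X\subseteq W$ with $t\in X$ and $s\notin X$ such that no arc leaves $X$ and no arc entering $X$ has its label in $I$.
\end{claim}

\begin{proof}
Both statements follow by induction on $\Phi$, and the first is immediate. For the second, take $X=\{t\}$ for a single arc. For an OR gate both subformulas are false, and we take the union of their sets. For an AND gate whose second subformula is false, we take the set of that subformula. If only the first subformula is false, we take its set together with all nodes of the second network.
\end{proof}

\subsubsection*{The Instance}

We build a directed tree $T$ on a node set $V$, together with a map $\pi:V\to W$. The arcs of $A$ will ensure that only the fundamental cuts of $T$ matter. This device comes from the integrality gap example of Singh and V\'egh \cite{SV}. The edges of $E$ will allow in-degree to be moved between nodes with the same image under $\pi$.

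Let $M=2L+1$. The \emph{block} of an arc $\beta=(u,v)\in B$ is a path with $2M+2$ arcs. The images of its nodes and the directions of its arcs are
\[
s\to u\to v\leftarrow u\to v\leftarrow\cdots\to v\leftarrow u\leftarrow s,
\]
where $v$ appears $M$ times. The first and last arcs are \emph{connectors}. The other $2M$ arcs are \emph{copies} of $\beta$, and the $M$ copies pointing to the right are the \emph{forward} copies.

Start with a node $o$ with $\pi(o)=s$. For each variable $i$, concatenate from left to right the blocks of all arcs labeled $i$. This gives a path $R_i$ that starts at $o$ and ends at a node $o_i$. Different paths $R_i$ share only $o$. Finally add a node $o_0$ with $\pi(o_0)=t$ and the arc $a_0=(o,o_0)$. This completes $T$, which has $n=2+L(2M+2)=\Theta(L^2)$ nodes.

For an arc $a$ of $T$, let $S_a$ be the node set of the component of $T-a$ that contains the head of $a$. Put $g(a_0)=M$, and $g(a)=0$ for all other arcs. The instance is as follows.
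\begin{itemize}
\item $E^*$ consists of the edges $e_i=oo_i$ for $i=1,\dots,q$, each of cost 1.
\item In each class $\pi^{-1}(w)$ choose one node as its \emph{hub}. The set $E$ joins every other node of the class to the hub by $2M$ parallel edges.
\item $k=|E|+2M$.
\item For each arc $a$ of $T$, the set $A$ contains $\mu_a=k-g(a)-\frac12d_E(S_a)$ arcs parallel to $a$, and $k$ arcs opposite to $a$.
\end{itemize}
Each $\mu_a$ is an integer and is at least $k/2$. Since $k=O(L^3)$, the instance has polynomial size.

Let $H$ be an orientation of $E\cup F$, where $F\subseteq E^*$, and let $H_E$ and $H_F$ be its two parts. The \emph{imbalance} of $H_E$ is the vector $b$ with $b_v=\frac12\bigl(d^{in}_{H_E}(v)-d^{out}_{H_E}(v)\bigr)$. It satisfies
\begin{equation}\label{eq:imb}
d^{in}_{H_E}(S)=\tfrac12d_E(S)+b(S)\qquad\text{for all }S\subseteq V.
\end{equation}
In particular, $b$ sums to zero on every class.

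\begin{lemma}\label{lem:cuts}
The digraph $(V,A\cup H)$ is $k$-edge-connected if and only if
\begin{equation}\label{eq:treecond}
b(S_a)+d^{in}_{H_F}(S_a)\ge g(a)\qquad\text{for every arc $a$ of $T$.}
\end{equation}
\end{lemma}

\begin{proof}
Let $\emptyset\ne S\subsetneq V$. If an arc of $T$ leaves $S$, then its $k$ opposite arcs enter $S$. If two arcs of $T$ enter $S$, then again $d^{in}_A(S)\ge k$, because each $\mu_a$ is at least $k/2$. In the remaining case exactly one arc $a$ of $T$ joins $S$ and $\bar S$, and it enters $S$. Then $S=S_a$. By \eqref{eq:imb}, its in-degree in $A\cup H$ is $k-g(a)+b(S_a)+d^{in}_{H_F}(S_a)$.
\end{proof}

For $I\subseteq\{1,\dots,q\}$ let $F_I=\{e_i:i\in I\}$.

\begin{lemma}\label{lem:complete}
If $I$ satisfies $\Phi$, then $F_I$ is a feasible solution.
\end{lemma}

\begin{proof}
Direct $e_i$ from $o$ to $o_i$ for each $i\in I$. Take the $s$--$t$ path of Claim~\ref{cl:sp}. Define $z$ on the arcs of $T$ by setting $z_{a_0}=M$, setting $z_a=-1$ if $a$ is a forward copy of an arc of the path, and setting $z_a=0$ otherwise. Let
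\[
b_v=z(\din_T(v))-z(\dout_T(v)).
\]
Then $b(S_a)=z_a$ for every $a$, and $|b_v|\le M$ for every $v$.

The arc $a_0$ contributes $M$ to the sum of $b$ over the class of $t$, and $-M$ to the sum over the class of $s$. The forward copies of a path arc $(u,v)$ contribute $M$ to the class of $u$ and $-M$ to the class of $v$. These contributions cancel, so $b$ sums to zero on each class.

For every node $v$ that is not a hub, direct $M+b_v$ of its $2M$ edges in $E$ toward $v$, and the rest toward the hub. The imbalance of this orientation agrees with $b$ away from the hubs. It also agrees at the hubs, since both vectors sum to zero on each class.

We verify \eqref{eq:treecond}. If $z_a\ne-1$, then $b(S_a)=z_a=g(a)$. If $z_a=-1$, then $a$ is a forward copy on a path $R_i$ with $i\in I$. In that case $o\notin S_a$ and $o_i\in S_a$, so $e_i$ enters $S_a$, and the left side of \eqref{eq:treecond} is at least $0=g(a)$.
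\end{proof}

\begin{lemma}\label{lem:sound}
If $I$ does not satisfy $\Phi$, then $F_I$ is not a feasible solution.
\end{lemma}

\begin{proof}
Suppose that some orientation of $E\cup F_I$ satisfies \eqref{eq:treecond}, and put $z_a=b(S_a)$. For a node $v$, the sets $S_a$ with $a\in\dout_T(v)$ and the sets $\bar S_a$ with $a\in\din_T(v)$ partition $V\setminus\{v\}$. Since $b(V)=0$, it follows that $b_v=z(\din_T(v))-z(\dout_T(v))$.

Let $X$ be the set given by Claim~\ref{cl:sp}, and let $Z=\pi^{-1}(X)$. No arc of $T$ leaves $Z$. Indeed, the tails of $a_0$ and of the connectors have image $s\notin X$, and no arc of $B$ leaves $X$. As $Z$ is a union of classes,
\[
0=b(Z)=z(\din_T(Z)).
\]
We bound the terms on the right using \eqref{eq:treecond}. The arc $a_0$ enters $Z$. No candidate edge is incident to $S_{a_0}=\{o_0\}$, so $z_{a_0}\ge M$. If $a$ lies on $R_i$, then $e_i$ is the only candidate edge between $S_a$ and its complement. Hence $z_a\ge-1$ for each of the $2L$ connectors. A copy that enters $Z$ lies on a path $R_i$ with $i\notin I$, so it has $z_a\ge0$. Altogether $z(\din_T(Z))\ge M-2L=1$, a contradiction.
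\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
By Lemmas~\ref{lem:complete} and~\ref{lem:sound}, the feasible solutions are exactly the sets $F_I$ for which $I$ satisfies $\Phi$, and $F_I$ costs $|I|$. Since $n=\Theta(L^2)$, we have $2^{\log^{1-\varepsilon}n}\le2^{\log^{1-\varepsilon/2}L}$ for all large $L$. Now apply Theorem~\ref{thm:DS} with $\varepsilon/2$.
\end{proof}

\section{Discussion}

For nonnegative demands, the combined problem now has the same approximation constant as undirected $k$-edge-connectivity. For mixed graphs no polylogarithmic factor is possible unless $\mathrm{P}=\mathrm{NP}$. The proofs locate the difference in one step. Lemma~\ref{lem:relax} and Theorem~\ref{thm:integral} hold for demands of either sign, so we always obtain a cheap edge set and an integral vector of in-degree corrections. Nonnegativity supplies the cut condition \eqref{eq:union}, which lets us realize these corrections by reversing arcs. The reduction of Section~\ref{sec:hard} works by restricting which corrections can be realized.

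Two questions remain. The first is whether the integrality gap of \eqref{lp1} can approach 2 for crossing $G$-supermodular functions. The example of Section~\ref{sec:tight} does not settle this, because it violates \eqref{eq:Gsup} for the pair $\{u,w\}$, $\{r,u\}$. It does show that a better constant relative to \eqref{lp1} would have to use pairs of sets that the root separates.

The second concerns mixed graphs. Theorem~\ref{thm:hard} also applies to the problem of Khanna, Naor, and Shepherd \cite{KNS} with direction-dependent costs, which contains the mixed graph problem (see \cite{SV}). However, our reduction needs $k$ to grow with $n$, and its factor is smaller than the $\Omega(n)$ integrality gap of \cite{SV}. We do not know whether that gap can be matched by a hardness result, or whether a constant factor is achievable for each fixed $k\ge2$.

\begin{thebibliography}{99}

\bibitem{ABMP} M.~Alekhnovich, S.~Buss, S.~Moran, and T.~Pitassi. Minimum propositional proof length is NP-hard to linearly approximate. \emph{J. Symbolic Logic}, 66:171--191, 2001.

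\bibitem{DS} I.~Dinur and S.~Safra. On the hardness of approximating label-cover. \emph{Inform. Process. Lett.}, 89:247--254, 2004.

\bibitem{Edmonds} J.~Edmonds. Submodular functions, matroids, and certain polyhedra. In \emph{Combinatorial Structures and Their Applications}, pages 69--87. Gordon and Breach, 1970.

\bibitem{Frank79} A.~Frank. Kernel systems of directed graphs. \emph{Acta Sci. Math. (Szeged)}, 41:63--76, 1979.

\bibitem{Frank80} A.~Frank. On the orientation of graphs. \emph{J. Combin. Theory Ser. B}, 28:251--261, 1980.

\bibitem{Frank96} A.~Frank. Orientations of graphs and submodular flows. \emph{Congr. Numer.}, 113:111--142, 1996.

\bibitem{FK} A.~Frank and T.~Kir\'aly. Combined connectivity augmentation and orientation problems. \emph{Discrete Appl. Math.}, 131:401--419, 2003.

\bibitem{FJ} G.~N. Frederickson and J.~J\'aJ\'a. Approximation algorithms for several graph augmentation problems. \emph{SIAM J. Comput.}, 10:270--283, 1981.

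\bibitem{Gale} D.~Gale. A theorem on flows in networks. \emph{Pacific J. Math.}, 7:1073--1082, 1957.

\bibitem{GLS} M.~Gr\"otschel, L.~Lov\'asz, and A.~Schrijver. \emph{Geometric Algorithms and Combinatorial Optimization}. Springer, 1988.

\bibitem{HK} F.~Hommelsheim and J.~Kollenberg. Breaking the factor-two barrier for bounded-cost weighted two-edge-connected spanning subgraph. arXiv:2612.07810, 2026.

\bibitem{Jain} K.~Jain. A factor 2 approximation algorithm for the generalized Steiner network problem. \emph{Combinatorica}, 21:39--60, 2001.

\bibitem{KNS} S.~Khanna, J.~Naor, and F.~B. Shepherd. Directed network design with orientation constraints. \emph{SIAM J. Discrete Math.}, 19:245--257, 2005.

\bibitem{KV} S.~Khuller and U.~Vishkin. Biconnectivity approximations and graph carvings. \emph{J. ACM}, 41:214--235, 1994.

\bibitem{MT} V.~Melkonian and \'E.~Tardos. Algorithms for a network design problem with crossing supermodular demands. \emph{Networks}, 43:256--265, 2004.

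\bibitem{NW} C.~St.~J.~A. Nash-Williams. On orientations, connectivity and odd-vertex-pairings in finite graphs. \emph{Canad. J. Math.}, 12:555--567, 1960.

\bibitem{SV} M.~Singh and L.~A. V\'egh. Approximating minimum cost connectivity orientation and augmentation. \emph{SIAM J. Comput.}, 47:270--293, 2018. arXiv:1307.4164.

\end{thebibliography}

\end{document}
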